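\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\afcn}{\dot{\chi}_\pi}
\DeclareMathOperator{\hist}{h}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{\MakeUppercase{The Separator Bound for Anagram-Free Colouring is Tight on Every Surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest anagram-free chromatic number of an $n$-vertex planar graph is $\Theta(\sqrt n)$. This solves a problem of Kam\v{c}ev, {\L}uczak and Sudakov, whose lower bound was logarithmic. More generally, we prove that the maximum is $\Theta(\sqrt{(g+1)n})$ for graphs of genus at most $g\le n$ and $\Theta(t\sqrt n)$ for $K_t$-minor-free graphs with $5\le t\le\sqrt n$. All implied constants are absolute, and all lower bounds are attained by graphs of maximum degree $5$.
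\end{abstract}

\section{Introduction}

A path $v_1,\ldots,v_{2r}$ in a vertex-coloured graph is \emph{anagramish} if each colour occurs as often on $v_1,\ldots,v_r$ as on $v_{r+1},\ldots,v_{2r}$. A colouring with no such path is \emph{anagram-free}. The \emph{anagram-free chromatic number} $\afcn(G)$ is the least number of colours in an anagram-free colouring of $G$.

Ker\"anen \cite{keranen}, settling a 1961 question of Erd\H{o}s, proved that four colours suffice for every path. Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{aghr} proposed the extension to graphs, and Kam\v{c}ev, {\L}uczak and Sudakov \cite{kls} and Wilson and Wood \cite{ww} found that $\afcn$ is already unbounded on trees. It is also unbounded on planar graphs of pathwidth $3$, by a result of Carmi, Dujmovi\'c and Morin \cite{cdm}, and on $2\times n$ grids, by a result of Bazargani, Carmi, Dujmovi\'c and Morin \cite{bcdm}.

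The general source of upper bounds is divide and conquer. Give each vertex of a balanced separator its own colour, and colour the remaining components recursively from one shared palette. Every path then has a colour that occurs exactly once on it. Kam\v{c}ev, {\L}uczak and Sudakov used this to colour $n$-vertex planar graphs with $O(\sqrt n)$ colours and $K_t$-minor-free graphs with $O(t^{3/2}\sqrt n)$ colours, and they raised the problem of finding the true growth rate for planar graphs. The best published lower bound that we know of is $\Omega(\log n)$ \cite{kls,cdm}. We prove that the upper bound is the truth.

\begin{thm}\label{planar}
The maximum of $\afcn(G)$ over all $n$-vertex planar graphs $G$ is $\Theta(\sqrt n)$. The lower bound is attained by graphs of maximum degree at most $5$.
\end{thm}

The same holds on every surface, with the right dependence on the (orientable) genus. Throughout, asymptotic notation hides only absolute constants.

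\begin{thm}\label{genus}
For $0\le g\le n$, the maximum of $\afcn(G)$ over all $n$-vertex graphs $G$ of genus at most $g$ is $\Theta(\sqrt{(g+1)n})$. The lower bound is attained by graphs of maximum degree at most $5$.
\end{thm}

Graphs of genus $g$ have balanced separators of size $O(\sqrt{(g+1)n})$ \cite{lt,ght}, so only the lower bounds need proof. At the extreme $g=n$, Theorem~\ref{genus} gives bounded-degree graphs that need linearly many colours, a phenomenon discovered in \cite{kls} for random regular graphs of large degree.

Lin \cite{lin} and Conroy, Le and Spalding-Jamieson \cite{cls} recently proved that $K_t$-minor-free graphs have balanced separators of size $O(t\sqrt n)$. By Euler's formula, a graph of genus less than $(t-3)(t-4)/12$ has no $K_t$ minor. Theorem~\ref{genus} therefore also settles the minor-free case, in both parameters.

\begin{cor}\label{minor}
For $5\le t\le\sqrt n$, the maximum of $\afcn(G)$ over all $n$-vertex $K_t$-minor-free graphs $G$ is $\Theta(t\sqrt n)$.
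\end{cor}

Bazargani et al.\ \cite{bcdm} suggest that, apart from a few exceptional classes, $\afcn$ is bounded when treedepth is and unbounded otherwise. Our results are a quantitative form of this principle. Divide and conquer bounds the treedepth, so in each of the classes above the two parameters have the same maximum up to a constant factor. In contrast, a constant number of colours suffices for planar graphs if one only forbids paths whose halves have identical colour sequences \cite{dejww}.

Three ideas in the proof come from closely related work. Finding an approximate anagram and then correcting it locally is the strategy of \cite{bcdm}. Using Hall's Theorem to choose vertices that the path will omit is from \cite{cdm}. Deleting rows and columns to eliminate rare colours appears in the proof by Bose et al.\ \cite{bdhjm} that a $k\times k$ pseudogrid needs $\Omega(k)$ colours if every path must have a uniquely occurring colour. That requirement is stronger than being anagram-free, so their bound does not imply ours.

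Section~\ref{approx} reduces the problem to an approximate one and states our key lemma. Sections~\ref{planar_proof} and \ref{genus_proof} prove Theorems~\ref{planar} and \ref{genus}. The key lemma is proved in Section~\ref{lanes_proof}, and Section~\ref{reflections} discusses the limits of the method.

\section{Approximate Anagrams}\label{approx}

Let $\Lambda$ be a graph of maximum degree at most $4$ embedded in a surface. We call its vertices \emph{cells}. A \emph{drum} is the $48$-vertex plane graph with an outer cycle $u_0,\ldots,u_{23}$, an inner cycle $v_0,\ldots,v_{23}$, and the edges $u_iv_{i-1}$ and $u_iv_i$ for $i\in\Z_{24}$. Its outer cycle is divided into four $6$-vertex paths called \emph{ports}.

To form the graph $\Lambda^*$, replace each cell by a drum and assign the incident edges of $\Lambda$ to distinct ports in their cyclic order. Then replace each edge of $\Lambda$ by a non-crossing perfect matching between its two ports. The graph $\Lambda^*$ embeds in the same surface as $\Lambda$ and has maximum degree at most $5$.

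Fix a colouring of $\Lambda^*$. For a set $X$ of cells, let $\hist_a(X)$ be the number of vertices of colour $a$ in the drums of $X$. We say that $X$ \emph{contains} $a$ if $\hist_a(X)>0$.

\begin{lem}\label{correct}
Let $A$ and $B$ be disjoint connected sets of cells, with an edge of $\Lambda$ between them. If $|\hist_a(A)-\hist_a(B)|\le\hist_a(A\cup B)/96$ for every colour $a$, then $\Lambda^*$ has an anagramish path.
\end{lem}

\begin{proof}
Let $e_a:=|\hist_a(A)-\hist_a(B)|$. If $e_a>0$, call a vertex of colour $a$ \emph{eligible} if it lies in a drum of whichever of $A$ and $B$ has more vertices of colour $a$. At least $48e_a$ vertices of colour $a$ are eligible. For any set $Y$ of colours, the eligible vertices with colours in $Y$ thus occupy at least $\sum_{a\in Y}e_a$ drums. By Hall's Theorem we can delete $e_a$ eligible vertices of each colour $a$, taking at most one vertex from each drum. Every colour now occurs equally often in $A$ and in $B$.

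In a drum, the Hamiltonian cycle $u_1,\ldots,u_{23},u_0,v_{23},\ldots,v_1,v_0$ remains a cycle if we skip $u_0$, or if we skip $v_0$. By rotational symmetry, what remains of each drum has a Hamiltonian cycle that misses at most two edges of the outer cycle. A port has five edges, so for adjacent cells these cycles use two port edges that face each other. Exchanging those edges for the two matching edges between their ends merges the cycles.

Doing this along spanning trees of $A$ and $B$ gives one cycle through all remaining vertices of $A$ and another through all remaining vertices of $B$. Of the six edges that replace an edge between $A$ and $B$, at least four survive. Going around the first cycle, across one of these edges, and around the second cycle gives an anagramish path.
\end{proof}

We build $A$ and $B$ from pairs of parallel paths. For even $L$, the \emph{band} of length $L$ and width $s$ has the cells $(x,y)\in\Z_L\times\{1,\ldots,s-1\}$ with $x+y$ odd. Two cells are adjacent if they differ by $1$ in both coordinates.

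Let $F:\Z_L\to\{1,\ldots,s-4\}$ satisfy $|F(x+1)-F(x)|\le1$ for all $x$. The \emph{lane} of $F$ is the set of cells with $F(x)\le y\le F(x)+3$. Its \emph{first strand} consists of the cells with $y\le F(x)+1$, and the other cells form its \emph{second strand}. Each strand has one cell for each $x$. The heights of consecutive cells differ by an odd number that is at most $2$, so each strand is a cycle. For a subset $X$ of a lane, we write $X^1$ and $X^2$ for its intersections with the two strands.

\begin{lem}\label{lanes}
For each $\epsilon\in(0,1)$ there exist $\gamma,T_0,s_0>0$ with the following property. Let $s\ge s_0$ be a power of $2$, let $L\in\{s,2s,6s\}$, and let $M:=\lceil\gamma s\rceil$. For every colouring of the drums of the band of length $L$ and width $s$, there are functions $F_1,\ldots,F_M:\Z_L\to\{1,\ldots,s-4\}$ such that
\begin{enumerate}
\item[(L1)] $|F_i(x+1)-F_i(x)|\le1$ for all $x$, and $F_i(x+1)=F_i(x)$ for odd $x$;
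\item[(L2)] $F_{i+1}(x)\ge F_i(x)+6$ for all $x$ and all $i<M$; and
\item[(L3)] if $X$ is the portion of the lane of $F_i$ over a cyclic interval of $\Z_L$ (possibly all of $\Z_L$), then $|\hist_a(X^1)-\hist_a(X^2)|\le\epsilon\hist_a(X)+T_0$ for every colour $a$.
\end{enumerate}
\end{lem}

We postpone the proof to Section~\ref{lanes_proof}. The lemma places no limit on the number of colours, yet it gives linearly many lanes with an additive error that does not depend on $s$. Straight lanes cannot achieve this, as one sees by colouring each drum by its $y$-coordinate.

If one strand of a lane goes to $A$ and the other to $B$, then the term $\epsilon\hist_a(X)$ is within the tolerance of Lemma~\ref{correct}. The additive errors can accumulate over many lanes, so we assign the strands at random to make these errors cancel. A union bound over the colours would cost a logarithmic factor. We use the following lemma instead.

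\begin{lem}\label{local}
For each $C\ge1$ there is $\eta_C\in(0,1)$ with the following property. Consider finitely many independent random variables, each with finite range, and finitely many real functions $Z_i$ of them. Suppose each $Z_i$ is given a positive integer \emph{scale} $m_i$ such that
\begin{enumerate}
\item[(i)] $Z_i$ depends on at most $Cm_i$ variables, and changing one of them changes $Z_i$ by at most $C$; and
\item[(ii)] for each variable, the sum of $m_i^{-3}$ over the $Z_i$ that depend on it is at most $\eta_C$.
\end{enumerate}
Then some outcome satisfies $|Z_i-\E Z_i|\le m_i/C$ for all $i$.
\end{lem}

\begin{proof}
Ignore the constant $Z_i$, so that $p_i:=m_i^{-3}\le\eta_C$ for all $i$. By McDiarmid's Inequality \cite{mcdiarmid}, the conclusion fails for $i$ with probability at most $2e^{-2m_i/C^5}$. If $\eta_C\le1/(2C^6)$, then the product of $1-p_j$ over the $Z_j$ that share a variable with $Z_i$ is at least $e^{-2C\eta_Cm_i}\ge e^{-m_i/C^5}$. Since $m_i\ge\eta_C^{-1/3}$, we also have $2e^{-m_i/C^5}\le p_i$ when $\eta_C$ is small enough. The asymmetric Lov\'asz Local Lemma \cite[Lemma~5.1.1]{as} now applies with the weights $p_i$.
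\end{proof}

\section{Proof of Theorem~\ref{planar}}\label{planar_proof}

In this section and the next, let $\epsilon:=1/400$, take $\gamma,T_0,s_0$ from Lemma~\ref{lanes}, and set
\[
T:=T_0+1344,\qquad C:=\lceil28T/\epsilon\rceil,\qquad\eta:=\eta_C/(64C^3).
\]
Increase $s_0$ so that it is a power of $2$ and $\gamma s_0\ge4C^2$. Let $s\ge s_0$ be a power of $2$ and let $M:=\lceil\gamma s\rceil$.

Let $\Lambda$ have the cells $(x,y)\in\{0,\ldots,s-1\}\times\Z_s$ with $x+y$ odd, two being adjacent if they differ by $1$ in both coordinates. This graph is drawn on a cylinder, so $\Lambda^*$ is a planar graph with $24s^2$ vertices. Fix a colouring of $\Lambda^*$ with $c\le\eta M/20$ colours. We will find an anagramish path.

Apply Lemma~\ref{lanes} in each coordinate direction, with $L=s$. This gives $M$ horizontal lanes, called \emph{rows}, and $M$ vertical lanes, called \emph{columns}. The first strand of a row is the lower one, and that of a column is the left one. The columns go around the cylinder. The strands of a row are paths, since $\Lambda$ has no edges between $x=s-1$ and $x=0$.

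\paragraph{Crossings and pieces.}
The intersection of a row and a column is their \emph{crossing}. Write a strand of the row as $y=\alpha(x)$, and the strands of the column as $x=\beta(y)$ and $x=\beta(y)+2$. The even number $x-\beta(\alpha(x))$ increases by $0$ or $2$ when $x$ increases by $1$. It is negative at $x=0$ and at least $2$ at $x=s-1$. Together with (L2), this gives the following.
\begin{quote}
$(*)$ A strand of a row meets a column in a single subpath, which starts in the first strand of the column and ends in the second. The strand has at least one cell between consecutive columns. The same holds with rows and columns exchanged.
\end{quote}
By (L1), two cells $(x,y)$ and $(x',y')$ of a crossing satisfy $|y-y'|\le\frac72+\frac12|x-x'|$ and $|x-x'|\le\frac72+\frac12|y-y'|$. Both differences are therefore at most $7$.

A \emph{piece} is an entire closed lane, or a portion of a lane that runs from one crossing to another, each of these crossings being included or excluded. We also count a closed lane minus one crossing as a piece. The two strands of a piece $X$ lie over intervals whose corresponding ends differ by at most $7$. So $X$ differs in at most $14$ cells from a set covered by (L3), and
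\[
|\hist_a(X^1)-\hist_a(X^2)|\le\epsilon\hist_a(X)+T_0+2\cdot14\cdot48=\epsilon\hist_a(X)+T .
\]
Let $d_a(X)$ be the point of $[-T,T]$ closest to $\hist_a(X^1)-\hist_a(X^2)$. Note that $d_a(X)=0$ unless $X$ contains $a$.

Giving $X$ the \emph{sign} $+1$ means putting $X^1$ in $A$ and $X^2$ in $B$, and the sign $-1$ means the opposite. If $A\cup B$ is partitioned into signed pieces $X$, then
\begin{equation}\label{total}
|\hist_a(A)-\hist_a(B)|\le\epsilon\hist_a(A\cup B)+\Bigl|\sum_X\sgn(X)\,d_a(X)\Bigr| .
\end{equation}

\paragraph{Pruning.}
We now delete some lanes. Those not yet deleted are \emph{live}. A \emph{gap} is the strip between two consecutive live columns, and a \emph{segment} is the intersection of a live row with a gap. Gaps may be \emph{marked}, and initially none is. The cells of the live columns and of the segments are partitioned into \emph{parts}:
\begin{itemize}
\item each live column is a \emph{vertical part};
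\item the segments in one unmarked gap together form a \emph{vertical part}; and
\item the segments of one live row that lie in marked gaps together form a \emph{horizontal part}.
\end{itemize}
Let $f_a$ and $r_a$ be the current numbers of vertical and horizontal parts that contain $a$, and let $\sigma_a:=f_a+r_a$. The \emph{load} of a part is the sum of $\sigma_a^{-3}$ over the colours $a$ that it contains.

While some part has load greater than $\eta$, select one and perform the following \emph{step}.
\begin{enumerate}
\item If the part is horizontal, delete its row. If it belongs to an unmarked gap, mark that gap. If it is a column, delete it, and if this merges two gaps, mark the merged gap.
\item Delete any column that now lies between two marked gaps, and mark the merged gap.
\end{enumerate}
Between steps, no column lies between two marked gaps. A step therefore deletes at most three lanes.

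\begin{lem}\label{steps}
There are fewer than $3c/\eta$ steps.
\end{lem}

\begin{proof}
We use only three properties of a step. It destroys the selected part. It creates no vertical part and adds no cell to one. Finally, any cell that it adds to a horizontal part comes from a vertical part that it destroys.

Hence $f_a$ never increases, and $r_a$ can increase only in a step that decreases $f_a$. The pair $(f_a,r_a)$ is thus lexicographically non-increasing, and it decreases strictly whenever the selected part contains $a$. So the total contribution of $a$ to the loads of the selected parts is at most
\[
\sum_{\substack{f,r\ge0\\f+r\ge1}}\frac1{(f+r)^3}=\sum_{m\ge1}\frac{m+1}{m^3}<3 .
\]
Each selected part has load greater than $\eta$, and the lemma follows.
\end{proof}

Fewer than $9c/\eta<M/2$ lanes are deleted, so at least $M/2$ rows and $M/2$ columns remain. From now on, all notation refers to the final state, in which every load is at most $\eta$. We use only cells that lie in parts, so we consider only colours with $\sigma_a>0$. These satisfy $\sigma_a\ge\eta^{-1/3}\ge4C$.

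\paragraph{Choosing the signs.}
Take any live row. Its portion from the first live column to the last, including both crossings, is the \emph{spine}. Give the spine the sign $+1$. Each live column minus the spine is a piece, and we refer to the sign of this piece as the sign of the column. A gap and its segments are \emph{open} if the two bounding columns have the same sign. In that case, one of the two strands facing the gap is in $A$ and the other is in $B$.

Group the two columns that bound each marked gap into a class, and let each other column be a class by itself. These classes are disjoint. Give each class an independent uniformly random sign. Then every marked gap is open, and every unmarked gap is open with probability $1/2$.

Let $Z_a$ be the sum of $\sgn(X)d_a(X)$ over the pieces of columns, so $\E Z_a=0$. Let $Z'_a$ count the open unmarked gaps whose part contains $a$. Give both functions the scale $\sigma_a$. Each depends on at most $2\sigma_a$ signs, and one sign changes it by at most $4T$. A class has at most two columns and borders at most two unmarked gaps, so the sum in Lemma~\ref{local}(ii) is at most $4\eta$. Fix an outcome given by that lemma.

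Let $U$ be the union of the spine, the live columns and the open segments, and let $N_a:=\hist_a(U)$. Every part is a subset of $U$, except possibly the parts of unmarked gaps that are not open. Therefore
\begin{equation}\label{first}
N_a\ge\sigma_a/2-\sigma_a/C\ge\sigma_a/4\qquad\text{and}\qquad|Z_a|\le\sigma_a/C\le4N_a/C .
\end{equation}

Next give independent uniformly random signs to the open segments outside the spine. Let $S_a$ be the sum of $\sgn(X)d_a(X)$ over these segments, with scale $N_a$. It has mean zero, it depends on at most $N_a$ signs, and one sign changes it by at most $2T$. Each segment lies in a single part and $N_a\ge\sigma_a/4$, so the sum in Lemma~\ref{local}(ii) is at most $64\eta$. We can thus fix these signs so that
\begin{equation}\label{second}
|S_a|\le N_a/C\qquad\text{for all $a$.}
\end{equation}

This partitions $U$ into $A$ and $B$. The spine contributes at most $T$ to the sum in \eqref{total}, and $T\le\epsilon N_a$ because $N_a\ge\sigma_a/4\ge C$. Hence
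\begin{equation}\label{final}
|\hist_a(A)-\hist_a(B)|\le\epsilon N_a+5N_a/C+\epsilon N_a\le3\epsilon N_a\le N_a/96 .
\end{equation}

It remains to check connectivity. By $(*)$, each strand of a column minus the spine is a path with one end adjacent to each strand of the spine. Whichever set it belongs to, it is therefore attached to the spine within that set, and it also provides an edge between $A$ and $B$. Again by $(*)$, the ends of each strand of an open segment outside the spine are adjacent to the two column strands facing its gap. One of those is in $A$ and the other is in $B$. So $A$ and $B$ are connected, and Lemma~\ref{correct} gives an anagramish path.

We have shown that $\afcn(\Lambda^*)>\eta M/20\in\Omega(s)$. For large $n$, take the largest power $s$ of $2$ with $24s^2\le n$ and add isolated vertices. This proves Theorem~\ref{planar}.\qed

\section{Proof of Theorem~\ref{genus}}\label{genus_proof}

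Let $H$ be a connected cubic graph with $p$ vertices. For each vertex $v$ of $H$, glue six copies of the square $[0,s]^2$ side by side in a cycle to make a \emph{horizontal band}. Call alternate squares \emph{private}, and assign the other three to the three edges at $v$. Glue the top of each private square to its own bottom. For each edge of $H$, glue the top of each of its two squares to the bottom of the other. This makes one \emph{vertical band} for each private square and one for each edge. A vertex of $H$ \emph{owns} its horizontal band and its three private bands, and an edge owns its vertical band.

All gluings are translations, so the result is a closed connected orientable surface. It is tiled by $6p$ squares with $12p$ sides in total, so its genus is at most $3p$. Let the cells of $\Lambda_H$ be the integer points of the squares with odd coordinate sum, and join two cells if they are opposite corners of a unit square. The corners of the large squares are not cells, so $\Lambda_H$ is a $4$-regular graph embedded in the surface. The graph $\Lambda_H^*$ has $144ps^2$ vertices.

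We write $\td$ for treedepth. Deleting a vertex or an edge lowers it by at most $1$, and the treedepth of a graph is the largest treedepth of a component.

\begin{lem}\label{surface}
$\afcn(\Lambda_H^*)>\eta M\td(H)/20$.
\end{lem}

\begin{proof}
Fix a colouring with $c\le\eta M\td(H)/20$ colours. Lemma~\ref{lanes} gives $M$ rows in each horizontal band and $M$ columns in each vertical band. All these lanes are closed. The rows are pairwise disjoint, as are the columns. Property $(*)$ holds in each square, and \eqref{total} holds as before. We follow Section~\ref{planar_proof}. The new difficulty is that we need many spines, which must be connected to each other and whose errors add up.

\emph{Pruning.} The \emph{gaps} are now the strips into which the live columns cut each vertical band. This includes the outer strips along the boundary of the band, which are always marked. A \emph{segment} is the portion of a live row strictly between consecutive crossings with live columns. It is \emph{marked} unless it lies in an unmarked gap. The horizontal part of a row is the union of its marked segments. Vertical parts, loads and steps are defined as before.

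We also maintain a connected subgraph $H'$ of $H$, initially $H$ itself. If a step leaves a band owned by a vertex or edge of $H'$ with fewer than $M/2$ live lanes, we extend the step as follows. Delete the owner from $H'$, replace $H'$ by a component of largest treedepth, and delete every lane in a band whose owner has left $H'$.

The three properties used in Lemma~\ref{steps} still hold, so there are fewer than $3c/\eta$ steps. Apart from the extensions, each step deletes at most three lanes. Hence there are at most $18c/(\eta M)<\td(H)$ extensions, and $H'$ never becomes empty. At the end, every load is at most $\eta$, every band with its owner in $H'$ has at least $M/2$ live lanes, and no column lies between two marked gaps.

\emph{Choosing the spines.} Call a vertical part $X$ \emph{heavy} for $a$ if $\hist_a(X)\ge C$, and let $b_a$ be the number of such parts. A live row \emph{sees} $a$ if one of its cells contains $a$ and does not lie in a part that is heavy for $a$. Each part containing $a$ causes at most $C$ rows to see $a$. In particular, at most $C\sigma_a$ rows see $a$.

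Let $\lambda(R)$ be the sum of $\sigma_a^{-3}$ over the colours seen by a row $R$. The live rows of one horizontal band meet at most $13M$ parts, so their values of $\lambda$ sum to at most $13CM\eta$. For each $v\in V(H')$, at least $M/4\ge C^2$ live rows in the band of $v$ therefore have $\lambda(R)\le52C\eta$. Fix $C^2$ of them as candidates, and choose one uniformly at random to be the \emph{spine} of $v$, independently for each $v$.

Let $Y_a$ be the number of spines that see $a$, with scale $\sigma_a$. It depends on at most $C\sigma_a$ choices, one choice changes it by at most $1$, and $\E Y_a\le\sigma_a/C$. The sum in Lemma~\ref{local}(ii) is at most $52C^3\eta\le\eta_C$. So we can fix the spines with $Y_a\le2\sigma_a/C$ for all $a$. A vertical part meets at most two spines, so the number $q_a$ of spines that contain $a$ satisfies
\begin{equation}\label{spines}
q_a\le2\sigma_a/C+2b_a .
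\end{equation}

Take a rooted spanning tree of $H'$. For each vertex $v$ other than the root, choose a live column in the band of the edge from $v$ to its parent, and call it the \emph{link} of $v$. Assign the crossing of the spine of $v$ with the link of $v$ to the link. Assign every other crossing of a spine with a live column to the spine. Each spine is now one piece, and each live column consists of one or two pieces. Give every spine the sign $+1$.

\emph{Choosing the signs.} The pieces of one column will receive the same sign. Tie two columns if they bound a common marked segment, and consider the classes generated by these ties. A column has ties on only one side, so each class is one of the following:
\begin{itemize}
\item a single column, or the two columns around a marked inner gap;
\item an outermost column in the band of an edge, together with the facing outermost columns of two private bands; or
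\item outermost columns of two private bands that face each other across a band with no live columns.
\end{itemize}
Thus a class has at most three columns and borders at most three unmarked gaps. Moreover, the two columns around an unmarked gap lie in different classes.

Give the classes independent uniformly random signs. As before, a segment or unmarked gap is \emph{open} if its two columns have the same sign, so all marked segments are open. Define $Z_a$ and $Z_a'$ as before, and let $Z_a''$ count the open unmarked gaps whose part is heavy for $a$. Give all three the scale $\sigma_a$. Each depends on at most $2\sigma_a$ signs, one sign changes it by at most $12T\le C$, and the sum in Lemma~\ref{local}(ii) is at most $9\eta$. Fix an outcome given by that lemma.

Let $U$ be the union of the spines, the live columns and the open segments, and let $N_a:=\hist_a(U)$. Then \eqref{first} holds for the same reason as before. The bound on $Z''_a$ gives $N_a\ge C(b_a/2-\sigma_a/C)$, so $b_a\le10N_a/C$. By \eqref{spines}, $q_a\le28N_a/C$. The spines together therefore contribute at most $Tq_a\le\epsilon N_a$ to the sum in \eqref{total}. Sign the open segments outside the spines exactly as before, obtaining \eqref{second}. The resulting partition of $U$ into $A$ and $B$ satisfies \eqref{final}.

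\emph{Connectivity.} Each strand of a piece of a column has one end adjacent to the first strand of a spine and the other end adjacent to the second strand of a spine. So it is attached to some spine within its own set, and it provides an edge between $A$ and $B$. For the link of $v$, both ends are at the spine of the parent of $v$. Each strand of the spine of $v$ has its ends adjacent to the two strands of the link of $v$, one of which is in $A$ and the other in $B$. By induction on depth, every spine strand is connected within its own set to the spine of the root. The remaining open segments attach to columns as before. So $A$ and $B$ are connected, and Lemma~\ref{correct} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
By Theorem~\ref{planar}, we may assume that $g\ge12$ and that $n$ is large. Let $p$ be the largest even integer that is at most $\min\{g/3,\,n/(144s_0^2)\}$. Since $g\le n$, we have $p\in\Theta(g)$. Let $s\ge s_0$ be the largest power of $2$ with $144ps^2\le n$. Random cubic graphs are expanders with high probability \cite{bollobas}, so there is a connected cubic graph $H$ on $p$ vertices with $\td(H)\in\Omega(p)$. The graph $\Lambda_H^*$ has genus at most $g$ and at most $n$ vertices. By Lemma~\ref{surface}, $\afcn(\Lambda_H^*)\in\Omega(sp)=\Omega(\sqrt{gn})$. Adding isolated vertices completes the proof.
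\end{proof}

\section{Proof of Lemma~\ref{lanes}}\label{lanes_proof}

We start with straight lanes and perturb them at smaller and smaller scales. Applying the Local Lemma once per scale, until a constant scale is reached, is a technique from the packet-routing theorem of Leighton, Maggs and Rao \cite{lmr}. The perturbations are built from a truncated Laplace distribution because, as in differential privacy \cite{dmns}, its probabilities change little under a unit shift.

For $x\in\Z_L$ and $y\in\Z$, exactly one of $(x,y)$ and $(x,y+1)$ has odd coordinate sum. Let $w_a(x,y)$ be the number of vertices of colour $a$ in its drum, or $0$ if it is outside the band. Thus $\sum_aw_a(x,y)\le48$. For $F:\Z_L\to\Z$ and $I\subseteq\Z_L$, let
\[
\hist_a(F,I):=\sum_{x\in I}w_a(x,F(x)).
\]
Call $F$ \emph{$k$-smooth} if, for every colour $a$ and every cyclic interval $I$,
\[
e^{-1/k}\le\frac{\hist_a(F+1,I)+k^{10}}{\hist_a(F,I)+k^{10}}\le e^{1/k}.
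\]

\begin{lem}\label{refine}
Let $k$ be a sufficiently large integer such that $8k^3$ divides $L$. Suppose that $F+u$ is $k^2$-smooth for every integer $u$ with $-3k^2\le u<k^3+3k^2$. Then there is $W:\Z_L\to\{-2k^2,\ldots,2k^2\}$ such that
\begin{enumerate}
\item[(a)] $|W(x+1)-W(x)|\le1$ for all $x$, and $W(x+1)=W(x)$ unless $x\equiv k\pmod{2k}$; and
\item[(b)] $F+W+u$ is $k$-smooth for every integer $u$ with $0\le u<k^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $z:\{0,\ldots,L-1\}\to\Z$ by $z(0):=0$ and
\[
z(x+1)-z(x):=\begin{cases}
+1&\text{if $x\equiv k\pmod{2k}$ and $0\le x<2k^3$,}\\
-1&\text{if $x\equiv k\pmod{2k}$ and $6k^3\le x<8k^3$,}\\
0&\text{otherwise.}
\end{cases}
\]
Then $z=k^2$ on $[2k^3,6k^3]$, and $z(x)=0$ for $x>8k^3-k$. Regard $z$ as a function on $\Z_L$. For $j$ modulo the even number $L/(4k^3)$, let $z_j(x):=z(x-4k^3j)$ and call $P_j:=[4k^3j,4k^3(j+1))$ a \emph{period}. Only $z_{j-1}$ and $z_j$ can be non-zero on $P_j$. On the first half of $P_j$, $z_{j-1}=k^2$ while $z_j$ rises. On the second half, $z_j=k^2$ while $z_{j-1}$ falls.

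Let the $\xi_j$ be independent random integers in $[-k^2,k^2]$, with $\Pr(\xi_j=y)$ proportional to $e^{-|y|/(4k)}$. Set
\[
W(x):=\sum_j\sgn(\xi_j)\min\{|\xi_j|,z_j(x)\}.
\]
Then $|W|\le2k^2$ and (a) always holds.

The normalizing sum in the law of $\xi_j$ lies between $1$ and $3k^2$. Each $W(x)$ is one of the $\xi_j$ plus a function of one other. Consequently, for all $x$ and $y$,
\begin{align}
\Pr(W(x)=y\pm1)&\le e^{1/(4k)}\Pr(W(x)=y)+e^{-k/4},\label{shift}\\
\Pr(W(x)=0)&\ge1/(9k^4).\label{zero}
\end{align}
Indeed, \eqref{shift} holds for $\xi_j$ and is preserved by adding an independent variable. Also, every possible value of $W(x)$ has probability at least $(e^{-k/4}/(3k^2))^2\ge e^{-k}$.

\emph{Expectations.} Let $\mu_a(u,I):=\E\hist_a(F+W+u,I)$. Let $I$ be a cyclic interval and let $u,u'\in\{0,\ldots,k^3\}$ with $|u-u'|=1$. By \eqref{shift},
\[
\mu_a(u',I)\le e^{1/(4k)}\mu_a(u,I)+e^{-k/4}\sum_{|y|\le2k^2+1}\hist_a(F+u+y,I).
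\]
Using $k^2$-smoothness at most $2k^2+1$ times, and then \eqref{zero}, each term of the sum is at most
\[
e^3\bigl(\hist_a(F+u,I)+k^{20}\bigr)\le e^3\bigl(9k^4\mu_a(u,I)+k^{20}\bigr).
\]
For large $k$ it follows that
\begin{equation}\label{means}
\mu_a(u',I)\le e^{1/(3k)}\mu_a(u,I)+1 .
\end{equation}

\emph{Concentration.} For each colour $a$ and each $u\in\{0,\ldots,k^3\}$, greedily split $\{0,\ldots,L-1\}$ into intervals $J$, called \emph{frames}, with $k^8\le\mu_a(u,J)\le2k^8$. The last frame is exempt from the lower bound. For each such triple $(a,u,J)$, consider the bad event
\[
|\hist_a(F+W+u,J)-\mu_a(u,J)|>k^7/10 .
\]
The contribution of $J\cap P_j$ to $\hist_a(F+W+u,J)$ lies in $[0,192k^3]$ and is determined by $\xi_{j-1}$ and $\xi_j$. The contributions with $j$ even are independent and have total variance at most $192k^3\cdot2k^8$. The same is true for $j$ odd. Bernstein's Inequality, applied to each of the two sums with deviation $k^7/20$, shows that the bad event has probability $e^{-\Omega(k^3)}$.

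Call $x$ \emph{relevant} to $(a,u)$ if $w_a(x,F(x)+W(x)+u)$ can be non-zero. A relevant $x\in J$ contributes at least $e^{-k}$ to $\mu_a(u,J)$. So $J$ has at most $2k^8e^k$ relevant positions, and its bad event is determined by the at most $4k^8e^k$ variables that influence them. Conversely, a variable influences at most $8k^3$ positions, and each position is relevant to at most $48(4k^2+1)(k^3+1)$ pairs $(a,u)$. Each bad event thus shares variables with only $e^{O(k)}$ others. By the symmetric Local Lemma \cite[Corollary~5.1.2]{as}, we can fix $W$ so that no bad event occurs.

A cyclic interval $I$ is the disjoint union of at most $\mu_a(u,I)/k^8+1$ frames and at most two fragments of frames. On a fragment, the count and its expectation both lie in $[0,3k^8]$. Therefore
\[
|\hist_a(F+W+u,I)-\mu_a(u,I)|\le\mu_a(u,I)/(10k)+7k^8 .
\]
Apply this to $u$ and to $u'$, and combine it with \eqref{means}. For large $k$ we obtain
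\[
\hist_a(F+W+u',I)\le e^{1/k}\hist_a(F+W+u,I)+16k^8 .
\]
Since $16k^8\le(e^{1/k}-1)k^{10}$ and the roles of $u$ and $u'$ can be exchanged, (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lanes}]
Let $k_0\ge64$ be a power of $2$ that is large enough for Lemma~\ref{refine} and satisfies $e^{2/k_0}-1\le\epsilon$. Set $k_{i+1}:=k_i^2$ and
\[
\gamma:=1/(2k_0^3),\qquad T_0:=k_0^{10},\qquad s_0:=2k_0^4 .
\]
Let $m$ be the largest index with $k_m^4<s$. Then $8k_i^3$ divides $L$ for all $i\le m$. Also $48L\le288k_{m+1}^4\le k_{m+1}^9$, so every function is $k_{m+1}$-smooth.

A \emph{bundle} is a list $F,F+1,F+2,\ldots$ of consecutive translates of one function. Begin with the single bundle of the constant functions $1,\ldots,s-1$. For $k=k_m,k_{m-1},\ldots,k_0$ in turn, perform the following round. At its start, every bundle has at least $k^4$ members and all of them are $k^2$-smooth. Cut each bundle into groups of $k^3+6k^2$ consecutive members, discarding fewer than $2k^3$ left over. Use Lemma~\ref{refine} to replace each group by a bundle of $k^3$ functions that are $k$-smooth. This restores the starting condition for the next round.

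The new functions lie pointwise between the lowest and highest members of the group they replace. So the list of all current functions remains pointwise strictly increasing, with values in $\{1,\ldots,s-1\}$. A round multiplies the length of this list by at least $(1-2/k)(1-6/k)\ge1-8/k$. Since $\sum_i8/k_i\le1/4$, we finish with at least $s/2$ functions, and hence with at least $M$ bundles of size $k_0^3$.

Let $F_1,\ldots,F_M$ be the lowest members of the first $M$ bundles. They take values in $\{1,\ldots,s-4\}$ and satisfy (L2). As $k$ ranges over $k_0,\ldots,k_m$, the residue classes $k\bmod2k$ are disjoint and contain only even numbers, which gives (L1). Finally, $F_i$ and $F_i+1$ are both $k_0$-smooth, so
\[
|\hist_a(F_i,I)-\hist_a(F_i+2,I)|\le(e^{2/k_0}-1)\bigl(\hist_a(F_i,I)+k_0^{10}\bigr)\le\epsilon\hist_a(F_i,I)+T_0 .
\]
The two counts on the left are those of the two strands over $I$, so (L3) holds.
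\end{proof}

\section{Reflections}\label{reflections}

Every constant in the proof can be computed, although the resulting lower bounds have very small leading coefficients. We have not tried to optimize them.

Our planar graphs are grids with a drum in place of each vertex. The drums are needed only in Lemma~\ref{correct}, where they let the path omit single vertices and so correct each colour separately. In the ordinary square grid, which is bipartite, a local rerouting cannot remove just one vertex, and the corrections for different colours become coupled. Our argument therefore does not show that the $n\times n$ square grid needs $\Omega(n)$ colours, though we expect that it does.

The theorems determine the worst case within a class. For an individual $n$-vertex graph of treewidth $k\ge1$, divide and conquer gives $\afcn(G)\in O(k\log n)$. A converse must involve $n$, because every graph has a subdivision with an anagram-free $8$-colouring \cite{ww2}. Is it true that $\afcn(G)\in\Omega(k/\log n)$ for every such graph? We could not prove this. It would make anagram-free chromatic number and treewidth equal, up to a logarithmic factor, on all graphs.

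\end{document}
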